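\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}

\title{Regular Ramsey graphs from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Alon, Ben-Shimon and Krivelevich that regular triangle-free graphs with independence number $O(\sqrt{n\log n})$ exist on every number $n$ of vertices.
\end{abstract}

\section{Introduction}

How small can the independence number of a triangle-free graph on $n$ vertices be? Denote the minimum by $t(n)$. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that $t(n)=\Omega(\sqrt{n\log n})$, and Kim \cite{Kim} obtained a matching upper bound, which Bohman \cite{Boh} reproved through the triangle-free process. Hefty, Horn, King and Pfender \cite{HHKP}, building on an idea of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}, later found a much simpler construction, and Harris, Hefty, Horn, King and Pfender \cite{HHHKP} shortened its analysis. This note concerns the following theorem, by which requiring regularity costs only a constant factor.

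\begin{thm}[Alon, Ben-Shimon and Krivelevich \cite{ABK}]\label{t:main}
For some absolute constant $C$ and all $n\ge2$, some regular triangle-free graph $G$ with exactly $n$ vertices has $\alpha(G)\le C\sqrt{n\log n}$.
\end{thm}

The proof in \cite{ABK}, the only one we know of, joins two copies of a triangle-free graph along independent sets, using the Hajnal--Szemer\'edi and Gale--Ryser theorems. It needs a starting graph whose degrees differ by $O(\sqrt{n/\log n})$. A bound on $t(n)$ does not supply such a graph, and one is extracted from the analysis of the triangle-free process \cite{Boh,BK}.

We keep the idea of joining copies along independent sets, but arrange four copies in a cycle. The new edges can then be written down directly, and the starting graph need not be nearly regular. This reduces Theorem \ref{t:main} to Kim's bound in less than a page. We then prove that bound too. The construction is that of \cite{HHKP,HHHKP}, but the longest step of its analysis, which in \cite{HHHKP} treats three ranges of degrees by three different arguments, is replaced by one exponential moment. No tool beyond the union bound and the inequalities of Markov and Cauchy--Schwarz is needed.

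\section{Proof of Theorem \ref{t:main}}

The theorem is the combination of Propositions \ref{p:reg} and \ref{p:kim} below, whose proofs are independent of each other. We write $d(v)$ for the degree of a vertex, $N(v)$ for its neighborhood and $\Delta(G)$ for the maximum degree of $G$. Logarithms are natural.

We begin with the gadget. The pairing in its proof is the wrap-around rule familiar from scheduling \cite{McN}.

\begin{lem}\label{l:gadget}
Let $r>0$ be even and let $F$ be a triangle-free graph with $\Delta(F)\le r/2$. Suppose that $V(F)$ is partitioned into independent classes of size $r$, each with an even sum of degrees. Then one can add edges to four disjoint copies of $F$ so as to obtain an $r$-regular triangle-free graph.
\end{lem}

\begin{proof}
Index the copies by $\mathbb Z_4$, and do the following for each class. Give each vertex $v$ of the class $r-d(v)$ tokens, a number between $r/2$ and $r$. The total is an even number $2M\le r^2$. Go around the class cyclically, taking one token at each step, until $M$ tokens are taken. This is possible since no vertex is visited more than $r/2$ times. Let $a_1,\dots,a_M$ be the owners of these tokens, in order. List the owners of the other $M$ tokens as $b_1,\dots,b_M$, with all occurrences of each vertex consecutive. If $i<j$ and $b_i=b_j$, then $j-i<r$ and so $a_i\ne a_j$. Hence the ordered pairs $(a_i,b_i)$ are distinct.

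For all $i\le M$ and $c\in\mathbb Z_4$, join $a_i$ in copy $c$ to $b_i$ in copy $c+1$. Each copy of $v$ gains one edge for each token of $v$, so its degree becomes $r$.

No three of the four copies are pairwise consecutive, so a triangle would have two vertices in one copy and the third in another. The first two would then belong to the class of the third, which is impossible as classes are independent.
\end{proof}

\begin{prop}\label{p:reg}
For every $n$ there is a regular triangle-free graph on $n$ vertices with independence number at most $48\,t(n)$.
\end{prop}

\begin{proof}
Let $G$ be a triangle-free graph on $n$ vertices with $\alpha(G)=t=t(n)$, and put $h=\lceil t/2\rceil$ and $r=4h\le4t$. If $n<4r$, the edgeless graph will do. Otherwise write $n=4r\ell+n_0$ with integers $\ell\ge0$ and $4r\le n_0<8r$.

Every set $U$ of at least $n/2$ vertices of $G$ contains an independent set of size $h$. Indeed, two disjoint copies of $G[U]$ form a triangle-free graph on at least $n$ vertices, so $2\alpha(G[U])\ge t$. As $\ell h\le n/16$, we can therefore pick $\ell$ disjoint independent $h$-sets in $G$, one after another.

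Let $F$ consist of four disjoint copies of the subgraph induced by the union of these sets. The four copies of each set form an independent class of size $r$ with an even sum of degrees. Also $\Delta(F)\le t\le r/2$, since neighborhoods in $G$ are independent. Lemma \ref{l:gadget} gives an $r$-regular triangle-free graph on $4r\ell$ vertices. Its vertices are covered by $16$ copies of an induced subgraph of $G$, so its independence number is at most $16t$.

As in \cite{ABK}, we reach $n$ vertices by adding a small disjoint graph. The open interval $(n_0/3,n_0/2)$ has length greater than $r/2$, so it contains a set $S$ of $r/2$ integers. Join each $x\in\mathbb Z_{n_0}$ to $x\pm a$ for all $a\in S$. This graph is $r$-regular. It is triangle-free because the sum of two elements of $(n_0/3,2n_0/3)$ never lies in that interval modulo $n_0$. The disjoint union of the two graphs has independence number at most $16t+n_0\le48t$.
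\end{proof}

\subsection{Two random graphs and Kim's bound}

A reader willing to quote \cite{Kim} may stop here, since all that remains is the following.

\begin{prop}[Kim]\label{p:kim}
$t(n)=O(\sqrt{n\log n})$.
\end{prop}

We may assume that $n$ is large. Set
\[
\eps=10^{-4},\quad s=\Big\lceil\frac{200}{\eps}\log n\Big\rceil,\quad
q=\Big\lceil\sqrt{6n/s}\,\Big\rceil,\quad m=q^2,\quad p=\frac{\eps}{q},\quad k=qs.
\]
Then $n/m\le s/6$ and $k=O(\sqrt{n\log n})$, and we will show that $t(n)<k$. By the union bound, a binomial variable $X$ with mean at most $\mu$ satisfies
\begin{equation}\label{e:tail}
\Pr[X\ge z]\le\mu^z/z!\le(e\mu/z)^z
\end{equation}
for every integer $z\ge1$. This is at most $2^{-z}$ when $z\ge6\mu$.

The first lemma is a version of the fiber and projection estimates of \cite{HHHKP}.

\begin{lem}\label{l:maps}
There are maps $f_1,f_2\colon[n]\to[m]$, neither taking any value more than $s$ times, such that every $k$-set $I\subseteq[n]$ has $|f_1(I)|>k/5$ or $|f_2(I)|>k/5$.
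\end{lem}

\begin{proof}
Choose all values independently and uniformly. By \eqref{e:tail}, the first requirement fails with probability at most $2m2^{-s}=o(1)$. If the second fails, there are sets $A,B\subseteq[m]$ of size $\lfloor k/5\rfloor$ such that $(f_1,f_2)$ maps at least $k$ points into $A\times B$. For fixed $A,B$ the number of such points is binomial with mean at most $n(k/m)^2\le s^3/6$. By \eqref{e:tail}, the probability of failure is at most $m^{2k/5}(s^2/q)^k=(s^2q^{-1/5})^k=o(1)$.
\end{proof}

The second lemma replaces the case analysis of \cite{HHKP,HHHKP}. Our choice $m=\Theta(p^{-2})$ also appears in the work of Andrades, Campos and Morris \cite{ACM}, who bound a related sum of squared degrees by a dyadic decomposition.

\begin{lem}\label{l:squares}
With probability $1-o(1)$, every set $J$ of $q$ vertices of the random graph $G(m,p)$ satisfies $\sum_{x\in[m]}|N(x)\cap J|^2\le q^2/100$.
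\end{lem}

\begin{proof}
Let $D=\lceil6\eps q\rceil$ and $\lambda=\log(1+D)/D$. Fix $J$. Let $Y_x$ be the minimum of $D$ and the number of neighbors $y\in J$ of $x$ with $y>x$, and define $Y'_x$ likewise with $y<x$. The variables $Y_x$ are independent, and $\Pr[Y_x=z]\le(e\eps/z)^z$ for $z\ge1$ by \eqref{e:tail}. For $1\le z\le D$, concavity gives $\lambda z\le\log(1+z)$, and thus $e^{\lambda z^2}\le(2z)^z$. Since $e^u\le1+ue^u$,
\[
\mathbb E\,e^{\lambda Y_x^2}\le1+\lambda\sum_{z\ge1}z^2(2e\eps)^z\le1+6\eps\lambda\le e^{6\eps\lambda}.
\]
Markov's inequality now yields
\[
\Pr\Big[\sum_xY_x^2\ge25\eps q^2\Big]\le e^{-19\eps\lambda q^2}=q^{-(19/6+o(1))q},
\]
and the same holds for the $Y'_x$. There are at most $q^{2q}$ sets $J$, so with probability $1-o(1)$ both sums are below $25\eps q^2$ for every $J$. Moreover, by \eqref{e:tail} all degrees are at most $D$ with probability at least $1-m2^{-D}=1-o(1)$. When both events occur, $|N(x)\cap J|^2=(Y_x+Y'_x)^2\le2Y_x^2+2(Y'_x)^2$, and the sum over $x$ is at most $100\eps q^2=q^2/100$.
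\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kim}]
Fix $f_1,f_2$ as in Lemma \ref{l:maps}, and let $H_1,H_2$ be independent copies of $G(m,p)$. For $c=1,2$, form a triangle-free subgraph $T_c$ of $H_c$ greedily, as in \cite{Erd}: scan the pairs of $[m]$ in a fixed order, and keep each edge of $H_c$ that forms no triangle with the edges already kept. Call a pair $uv$ of elements of $[n]$ \emph{$c$-closed} if some vertex of $H_c$ is adjacent to both $f_c(u)$ and $f_c(v)$, which may coincide. Give $uv$ the \emph{color} $c$ if $f_c(u)f_c(v)$ is an edge of $T_c$ and $uv$ is not $(3-c)$-closed. Let $G$ be the graph on $[n]$ whose edges are the pairs with at least one color.

The graph $G$ is triangle-free. Indeed, two edges $wu,wv$ of a triangle would share a color $c$. Then $uv$ cannot have color $c$, as $T_c$ is triangle-free, and it cannot have the other color, as it is $c$-closed.

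Let $\mathcal E$ be the event that both $H_1$ and $H_2$ satisfy the conclusion of Lemma \ref{l:squares}, and fix a $k$-set $I\subseteq[n]$. For each $c$, sort $I$ by the value of $f_c$ and deal it cyclically into $s$ parts of size $q$. No value occurs more than $s$ times, so $f_c$ maps these parts injectively onto $q$-sets $J_1,\dots,J_s$. If $\mathcal E$ holds, the number of $c$-closed pairs in $I$ is therefore at most
\begin{equation}\label{e:closed}
\frac12\sum_{x\in[m]}\Big(\sum_{i=1}^s|N_{H_c}(x)\cap J_i|\Big)^2
\le\frac s2\sum_{i=1}^s\sum_{x\in[m]}|N_{H_c}(x)\cap J_i|^2\le\frac{k^2}{200}.
\end{equation}

Following \cite{HHHKP}, we look for an edge in $I$ using one color only. By Lemma \ref{l:maps} and symmetry, we may fix $I'\subseteq I$ with $|I'|>k/5$ on which $f_1$ is injective. Reveal $H_2$, and then reveal $H_1$ pair by pair in the scanning order. Call a step a \emph{trial} if its pair is $f_1(u)f_1(v)$ for some pair $uv$ in $I'$ that is not $2$-closed, and it forms no triangle with the edges already kept. Whether a step is a trial is known before its pair is revealed. Given the past, each trial finds an edge of $H_1$ with probability $p$, in which case $uv$ is an edge of $G$.

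Each pair in $I'$ that is neither $1$-closed nor $2$-closed gives a trial, and distinct pairs give distinct trials. So if $\mathcal E$ holds, then by \eqref{e:closed} there are at least
\[
\binom{|I'|}{2}-\frac{k^2}{100}\ge\frac{k^2}{100}-\frac{k}{10}\ge\frac{k^2}{200}
\]
trials. For any integer $L$, the probability that there are at least $L$ trials and the first $L$ all fail is at most $(1-p)^L$. Consequently
\[
\Pr[\mathcal E\text{ holds and }I\text{ is independent}]\le e^{-pk^2/200}=e^{-\eps sk/200}\le n^{-k}.
\]
Summing over $I$, we get $\Pr[\alpha(G)\ge k]\le1-\Pr[\mathcal E]+\binom nkn^{-k}=o(1)$. Hence $t(n)<k$, which proves the proposition and, with it, Theorem \ref{t:main}.
\end{proof}

\section{Discussion}

The constants above were chosen for brevity. In particular, the one implicit in Proposition \ref{p:kim} is far larger than those of \cite{HHKP,HHHKP}. Since Proposition \ref{p:reg} uses no information about the growth of $t(n)$, any better bound can be inserted into it. For instance, the bound $t(n)\le(1+o(1))\sqrt{n\log n}$ of \cite{HHKP} gives Theorem \ref{t:main} with $48+o(1)$ in place of $C$. It would be interesting to know whether the factor $48$ in Proposition \ref{p:reg} can be replaced by $1+o(1)$.

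Alon, Ben-Shimon and Krivelevich \cite{ABK} conjectured that, for every fixed forbidden clique, restricting to regular graphs changes the off-diagonal Ramsey number by at most a constant factor. The edges added in Lemma \ref{l:gadget} lie in no triangle, so that lemma holds for larger forbidden cliques as well. However, Proposition \ref{p:reg} relies on the inequality $\Delta(G)\le\alpha(G)$, which can fail once triangles are allowed, and our argument does not settle the conjecture for cliques on four or more vertices.

\end{document}
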